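\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The threshold for global regularity of the Navier--Stokes equation with almost two dimensional initial data}
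\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A solution of the three dimensional Navier--Stokes equation is globally smooth if its initial horizontal vorticity is small enough in $\dot H^{-1/2}$, relative to the Reynolds number $M$. Miller proved that size $\exp(-CM^4)$ suffices. We show that the threshold is $M^{-1+o(1)}$ on the whole space and $\exp(-M^{1+o(1)})$ on the torus, in the following sense. Below these sizes solutions are globally smooth. Just above them, unforced solutions come arbitrarily close to any prescribed three dimensional flow. They can also blow up, provided that there is a backward discretely self-similar solution of the kind announced by Alp\"oge and Buckmaster. If an arbitrarily small smooth force is allowed, this hypothesis is not needed, and the threshold for blowup on the whole space is exactly of order $M^{-1}$.
\end{abstract}

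\section{Introduction}

We consider the incompressible Navier--Stokes equation with unit viscosity,
\begin{equation}\label{NS}
\partial_tu-\Delta u+(u\cdot\nabla)u+\nabla P=f,\qquad \nabla\cdot u=0,\qquad u(\cdot,0)=u^0,
\end{equation}
on $\Omega=\R^3$ or $\Omega=\T^3=(\R/2\pi\Z)^3$. On the torus, velocities and forces have mean zero. The force vanishes unless we say otherwise. When present, it belongs to $C_c^\infty([0,\infty);H^\infty)$, where $H^\infty=\bigcap_sH^s$, and it is measured in the scale invariant norm
\[
\|f\|_{\mathcal F}=\int_0^\infty\|f(t)\|_{\dot H^{1/2}}\diff t.
\]
We write $H^s_{df}$ for the divergence free fields in $H^s$ and $\PP$ for the Leray projection. Each $u^0\in H^1_{df}$ generates a unique strong solution on a maximal interval $[0,T_{max})$. The vorticity is $\omega=\nabla\times u$, and its horizontal part is $\omega_h=(\omega_1,\omega_2,0)$. The initial energy and enstrophy are $K_0=\frac12\|u^0\|_{L^2}^2$ and $E_0=\frac12\|\omega^0\|_{L^2}^2$.

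A flow with $\omega_h=0$ is two dimensional, and is therefore globally smooth however large it is. Many global regularity theorems for large data are perturbations of this fact \cite{Gallagher,Iftimie,CG,LZ,LPZ,Miller}. They require the departure from two dimensionality to be very small in terms of the size of the flow. We will measure both quantities in the scale invariant way used by Miller \cite{Miller}.

\begin{definition}
For $M\geq2$ and $\delta\geq0$, let
\[
\cI(M,\delta)=\left\{u^0\in H^1_{df}:\ (K_0E_0)^{1/4}\leq M,\ \ \|\omega_h^0\|_{\dot H^{-1/2}}\leq\delta\right\}.
\]
\end{definition}

Miller proved on both domains that every datum in $\cI(M,e^{-CM^4})$ generates a global smooth solution. In this result, as in its relatives, the exponential comes from Gr\"onwall's inequality. This leaves open whether $\delta$ has to depend on $M$ at all, and if so at what rate. We will identify the rate, which turns out to be different on the two domains. The sufficient condition is the easier half.

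\begin{theorem}\label{Regularity}
There are absolute constants $c,C>0$ such that $T_{max}=+\infty$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\Omega=\R^3$, $u^0\in\cI(M,c/M)$ and $\|f\|_{\mathcal F}\leq c$;
\item[(b)] $\Omega=\T^3$, $u^0\in\cI\big(M,e^{-CM\sqrt{\log M}}\big)$ and $f=0$.
\end{enumerate}
\end{theorem}

Our main theorem says that slightly beyond these conditions, almost two dimensional data reproduce arbitrary three dimensional flows, with no force.

\begin{theorem}\label{Main}
Let $v\in H^\infty_{df}(\Omega)$ and $\eta>0$. On $\R^3$, fix any $\beta<1$ and set $\delta(M)=M^{-\beta}$. On $\T^3$, set $\delta(M)=e^{-cM}$, where $c=c(v,\eta)>0$ is sufficiently small. Then for every sufficiently large $M$ there are $u^0\in H^\infty_{df}\cap\cI(M,\delta(M))$ and $T<T_{max}$ such that the unforced solution satisfies
\[
\|u(\cdot,T)-v\|_{L^\infty}<\eta.
\]
On $\T^3$, the datum lies within $\delta(M)$ in $H^1$ of a single Fourier mode $B\sin(Nx_2)e_1$.
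\end{theorem}

Approximation alone does not produce a singularity, because blowup may be unstable. We will prove Theorem \ref{Main} for finite dimensional families of targets, which is enough to capture singularities of the following type.

\begin{definition}\label{DSS}
A discretely self-similar singularity is a nonzero smooth mild solution $W$ of the unforced equation on $\R^3\times(-\infty,0)$ such that, for some $\lambda>1$ and $Q\in O(3)$,
\[
W(x,t)=\lambda Q^{tr}W(\lambda Qx,\lambda^2t),\qquad |W(x,t)|\leq\frac{C}{|x|+\sqrt{-t}}.
\]
\end{definition}

\begin{theorem}\label{Blowup}
The following hold for all sufficiently large $M$.
\begin{enumerate}
\item[(a)] Fix $\eta>0$. On $\R^3$ there are a smooth $u^0\in\cI(M,C_\eta/M)$ and a force with $\|f\|_{\mathcal F}<\eta$ such that $T_{max}<+\infty$. On $\T^3$ the same is true with $u^0\in\cI(M,0)$ a single Fourier mode.
\item[(b)] Suppose that a discretely self-similar singularity exists, and fix $\beta<1$. Then, with $f=0$, there is a smooth datum with $T_{max}<+\infty$ in $\cI(M,M^{-\beta})$ on $\R^3$, and in $\cI(M,e^{-cM})$ on $\T^3$. Here $c>0$ is independent of $M$.
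\end{enumerate}
\end{theorem}

Let $\delta_\eta(M)$ be the infimum of those $\delta$ for which some $u^0\in\cI(M,\delta)$ and some force with $\|f\|_{\mathcal F}\leq\eta$ lead to blowup. Theorems \ref{Regularity} and \ref{Blowup} give, for every small $\eta>0$ and all large $M$,
\[
c/M\leq\delta_\eta(M)\leq C_\eta/M\quad\text{on }\R^3.
\]
Under the hypothesis of part (b) they also give
\[
\delta_0(M)=M^{-1+o(1)}\quad\text{on }\R^3,\qquad\qquad
\delta_0(M)=\exp\big(-M^{1+o(1)}\big)\quad\text{on }\T^3.
\]

\begin{remark}
Theorems \ref{Regularity} and \ref{Main} use no blowup result. Theorem \ref{Blowup}(a) uses the forced blowup theorem of OpenAI \cite{OpenAI}, in the form proved by Lei and Ren \cite{LR}. Theorem \ref{Blowup}(b) is conditional. Alp\"oge and Buckmaster have announced unforced Type I blowup through a backward discretely self-similar profile \cite{AB}. We have not verified their construction, so we keep the existence of $W$ as a hypothesis. No spectral or stability information about $W$ is needed.
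\end{remark}

The construction starts from the exact solution $e^{-t}\sin x_2\,e_1$. While its amplitude falls from $A$ to $1$, it amplifies a certain perturbation by a factor of about $e^{\sigma A}$. We will check by hand that $\sigma>\frac14$. The energy estimate limits all growth to $e^{A/2}$, so quadratic errors cannot overtake the linear mode. We give the perturbation a slowly varying amplitude $z(x)$ that depends on all three variables. Near each point the flow then passes through a fully nonlinear two dimensional transition and dissipates. It leaves behind the large scale velocity $-\PP\nabla\cdot\Sigma(z(x))$, where $\Sigma(z)$ is the accumulated Reynolds stress. We show that $\Sigma$ is unbounded and indefinite, and deduce that these velocities evolve into a dense set of flows.

Section 2 contains the proof of Theorem \ref{Regularity}. Sections 3 and 4 treat the linear instability and its slow modulation. Theorem \ref{Main} is proved on the torus in section 5 and on the whole space in section 6. Section 7 contains the proof of Theorem \ref{Blowup}, and section 8 compares our results and methods with earlier work.

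\section{Regularity below the threshold}

We will use the identity
\begin{equation}\label{Isometry}
\|\omega_h\|_{\dot H^{-1/2}}^2=\|\partial_3u\|_{\dot H^{-1/2}}^2+\|\nabla u_3\|_{\dot H^{-1/2}}^2
\end{equation}
from \cite{Miller}. It holds because $\partial_3u-\nabla u_3=(\omega_2,-\omega_1,0)$ and the two terms on the left are orthogonal. We also have $\|u^0\|_{\dot H^{1/2}}^2\leq\|u^0\|_{L^2}\|\nabla u^0\|_{L^2}\leq2M^2$ on $\cI(M,\delta)$.

\begin{proposition}\label{Wiener}
There is $c>0$ with the following property. Suppose $u^0\in\cI(M,\delta)$, $M\delta\leq c$ and $\|f\|_{\mathcal F}\leq c$. On the torus, suppose also that $K_0\leq c$. Then $T_{max}=+\infty$.
\end{proposition}

\begin{proof}
Let $\mathcal W$ be the Wiener algebra, with norm $\|\hat g\|_{L^1}$. For dyadic $N$, let $g_N$ be the part of $g$ with $N\leq|\xi|<2N$. By Schur's test,
\[
\|e^{t\Delta}g\|_{L^2_t\mathcal W}^2\leq\sum_{N,N'}\frac{\|g_N\|_{\mathcal W}\|g_{N'}\|_{\mathcal W}}{N^2+N'^2}\leq C\sum_NN^{-2}\|g_N\|_{\mathcal W}^2\leq C\|g\|_{\dot H^{1/2}}^2.
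\]
The Cauchy--Schwarz inequality with weight $1+\xi_3^2/b^2$, optimized in $b$, gives
\[
\|g_N\|_{\mathcal W}^2\leq CN^2\|g_N\|_{L^2}\|\partial_3g_N\|_{L^2}.
\]
On the torus this applies to the modes with $\xi_3\neq0$, and the other modes contribute at most $CN^2\|g_N\|_{L^2}^2$. By \eqref{Isometry}, $\|e^{t\Delta}u^0\|_{L^2_t\mathcal W}^2$ is therefore at most $CM\delta$ on $\R^3$, and at most $C(M\delta+K_0)$ on $\T^3$.

Minkowski's inequality gives $\|e^{t\Delta}\PP\nabla\cdot G\|_{L^2_t\mathcal W}\leq C\|G\|_{\mathcal W}$. By Duhamel's formula, $y(T)=\|u\|_{L^2(0,T;\mathcal W)}$ satisfies $y\leq C\sqrt c+Cy^2$. Since $y$ is continuous and $y(0)=0$, it stays bounded if $c$ is small. Hence $u\in L^2(0,T_{max};L^\infty)$, and the Prodi--Serrin criterion applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Regularity}]
Proposition \ref{Wiener} gives (a), and it gives (b) when $K_0\leq c$. In the remaining case $\Lambda=2+\|\nabla u^0\|_{L^2}\leq CM^2$. Let $v$ be the two dimensional solution whose datum is the vertical average of $(u_1^0,u_2^0,0)$, and let $w=u-v$. Write $\delta=\|\omega_h^0\|_{\dot H^{-1/2}}$. By \eqref{Isometry}, $\|w^0\|_{\dot H^{-1/2}}\leq C\delta$, so $\|w^0\|_{L^2}\leq C\delta^{2/3}\Lambda^{1/3}$.

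The enstrophy of $v$ decreases. Thus $t\|\nabla v(t)\|_{L^2}^2$ is bounded both by $t\|\nabla v^0\|_{L^2}^2$ and by $\|v(t/2)\|_{L^2}^2\leq e^{-t}\|v^0\|_{L^2}^2$. The enstrophy identity and the geometric mean of these bounds give
\[
\int_t^{2t}\|\nabla^2v\|_{L^2}\leq\sqrt t\,\|\nabla v(t)\|_{L^2}\leq CMt^{1/4}e^{-t/4}.
\]
Summing over dyadic $t$, we get $\int_0^\infty\|\nabla^2v\|_{L^2}\leq CM$. We also have $\int_0^\infty\|\nabla^2v\|_{L^2}^2\leq\Lambda^2$.

Split $\nabla v$ at frequency $\Lambda$. The low part is bounded in $L^\infty$ by $C\sqrt{\log\Lambda}\,\|\nabla^2v\|_{L^2}$, and the high part is bounded in $L^2$ by $\Lambda^{-1}\|\nabla^2v\|_{L^2}$. Ladyzhenskaya's inequality on horizontal planes then gives
\[
\frac12\frac{\diff}{\diff t}\|w\|_{L^2}^2+\|\nabla w\|_{L^2}^2\leq C\|\nabla^2v\|_{L^2}\left(\sqrt{\log\Lambda}\,\|w\|_{L^2}^2+\Lambda^{-1}\|w\|_{L^2}\|\nabla w\|_{L^2}\right).
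\]
Consequently $\|w(t)\|_{L^2}\leq\delta^{2/3}e^{C'M\sqrt{\log M}}$ for $t<T_{max}$, with $C'$ absolute.

Suppose $\|\nabla u(t)\|_{L^2}\leq2\Lambda$. By the local theory, $u$ exists up to time $t'=t+c\Lambda^{-4}$, and both $u(t')$ and $v(t')$ are bounded in $\dot H^2$ by $C\Lambda^3$. If the constant in (b) is large, then $\|\nabla w(t')\|_{L^2}^2\leq C\Lambda^3\|w(t')\|_{L^2}\leq\Lambda^2$. Hence $\|\nabla u(t')\|_{L^2}\leq2\Lambda$, and the step can be repeated indefinitely.
\end{proof}

\section{Instability of a decaying shear flow}

From now on we write
\[
a=a(t)=e^{-t},\qquad U=a\sin x_2\,e_1,\qquad k_*=\left(\tfrac35,0,0\right),
\]
so that $\int_{t'}^ta=a(t')-a(t)$. We also set
\[
\cB(u,v)=\PP(u\cdot\nabla v+v\cdot\nabla u),\qquad\cN(u)=\partial_tu-\Delta u+\tfrac12\cB(u,u).
\]
Then $\cN(U)=0$, and the linearized equation is
\begin{equation}\label{Linear}
\partial_tw-\Delta w+\cB(U,w)=0,\qquad\nabla\cdot w=0.
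\end{equation}
Consider solutions $w=e^{ik\cdot x}\psi(y,t)$, where $y=x_2$, $\psi$ is $2\pi$-periodic, and $k\in\mathbb C^3$ satisfies $|k-k_*|<\frac1{10}$. Let $\Delta_k=(\partial_y+ik_2)^2-k_1^2-k_3^2$. Its symbol has negative real part. Define $g=(g^1,g^2)$ by
\[
-\Delta w_2=e^{ik\cdot x}g^1,\qquad\partial_3w_1-\partial_1w_3=e^{ik\cdot x}g^2.
\]
Since $k_1^2+k_3^2\neq0$, the divergence free condition recovers $\psi$ from $g$, and $\|\psi\|_{H^l}\leq C\|g\|_{H^l}\leq C\|\psi\|_{H^{l+2}}$. Equation \eqref{Linear} becomes the Orr--Sommerfeld and Squire system
\begin{equation}\label{OS}
\partial_tg=aL_kg+\Delta_kg,\qquad
L_kg=\begin{pmatrix}-ik_1\sin y\,(1+\Delta_k^{-1})g^1\\-ik_1\sin y\,g^2+ik_3\cos y\,\Delta_k^{-1}g^1\end{pmatrix}.
\end{equation}
The operator $L_k$ is bounded on $L^2$ and holomorphic in $k$. At $k_*$, the symbol of $1+\Delta_k^{-1}$ is
\[
m_n=1-\frac1{n^2+9/25},\qquad m_0=-\frac{16}9,\quad m_{\pm1}=\frac9{34},\quad m_{\pm2}=\frac{84}{109}.
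\]
We begin with the continued fraction argument of Meshalkin and Sinai \cite{MS}.

\begin{lemma}\label{Eigenvalue}
There are $\sigma>\frac14$ and nonzero smooth $\phi_\pm=(\phi_\pm^1,0)$ with $L_{k_*}\phi_\pm=\pm\sigma\phi_\pm$.
\end{lemma}

\begin{proof}
Write $\phi_+^1=\sum m_n^{-1}h_ne^{iny}$ and $c_n=10\sigma/(3m_n)$. The eigenvalue equation is $c_nh_n=h_{n+1}-h_{n-1}$. For $\sigma>0$ and $n\geq1$ we have $c_n\geq10\sigma/3$, so the continued fractions
\[
\varrho_n=\cfrac1{c_n+\cfrac1{c_{n+1}+\cdots}}
\]
converge and are continuous in $\sigma$. They satisfy $\varrho_n\varrho_{n+1}\leq(1+c_nc_{n+1})^{-1}$. Set $h_0=1$, $h_n=-\varrho_nh_{n-1}$ and $h_{-n}=(-1)^nh_n$. This sequence decays exponentially and solves the equation for $n\neq0$. The equation for $n=0$ is $\varrho_1=\frac{15}{16}\sigma$.

At $\sigma=\frac14$ we have $c_1=\frac{85}{27}$ and $c_2=\frac{545}{504}>1$, so
\[
\varrho_1>\frac1{c_1+1}=\frac{27}{112}>\frac{15}{64}.
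\]
Since $\varrho_1\to0$ as $\sigma\to\infty$, there is a root $\sigma>\frac14$. Finally, take $\phi_-(y)=\phi_+(y+\pi)$.
\end{proof}

For the rest of the paper, fix constants
\begin{equation}\label{Constants}
0<\mu<\min\left(\sigma-\tfrac14,\tfrac1{32}\right),\qquad\gamma=\sigma-\mu,\qquad\tfrac12<\Gamma<\min(1,2\gamma).
\end{equation}
On $\R^3$ we also require $(1-32\mu)/(1+32\mu)>\beta$.

\begin{proposition}\label{Instability}
There are $0<\rho<\frac1{10}$ and $t_0<0$ such that the following hold for $|k-k_*|<\rho$, $t'\leq t\leq t_0$ and all integers $l\geq0$.
\begin{enumerate}
\item[(i)] Every solution $e^{ik\cdot x}\psi$ of \eqref{Linear} satisfies $\|\psi(t)\|_{H^l}\leq C_le^{(\sigma+\mu)(a(t')-a(t))}\|\psi(t')\|_{H^{l+2}}$.
\item[(ii)] There are solutions $e^{ik\cdot x}\psi_k$ on $(-\infty,t_0]$, holomorphic in $k$, with $\|\psi_k(t)\|_{H^l}\leq C_le^{-\gamma a}$.
\item[(iii)] The field $\psi_*=\re(e^{ik_*\cdot x}\psi_{k_*})$ is two dimensional. There is a positive function $b(t)$ such that, with norms taken over a period,
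\[
\gamma ab\leq b'\leq(\sigma+\mu)ab,\qquad\|\psi_*\|_{H^l}\leq C_lb,\qquad\|\psi_*\cdot e_2\|_{L^2}\geq cb.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The operator $L_{k_*}$ is skew with respect to the Hermitian form
\[
[g,h]=\sum_nm_ng_n^1\overline{h_n^1}+\sum_ng_n^2\overline{h_n^2},
\]
which has exactly one negative square. Thus $[\phi_\pm,\phi_\pm]=0$. The form cannot vanish on a two dimensional subspace, so $[\phi_+,\phi_-]\neq0$ and the span of $\phi_\pm$ contains a negative vector. The $[\cdot,\cdot]$-orthogonal complement of this span is invariant under $L_{k_*}$. The form is coercive there, as it is on the complement of any negative vector.

Decompose $g=\alpha\phi_++\alpha_-\phi_-+g^c$ accordingly, and put $g^\perp=g-\alpha\phi_+$. Then
\[
\|g\|_*^2=|\alpha|^2+|\alpha_-|^2+[g^c,g^c]
\]
is a Hilbert norm equivalent to the $L^2$ norm, and $\re\langle L_{k_*}g^\perp,g^\perp\rangle_*\leq0$. Its square differs from $\sum|m_n||g^1_n|^2+\sum|g_n^2|^2$ by a finite rank form built from pairings with smooth functions. Therefore $\re\langle\Delta_kg,g\rangle_*\leq C\|g\|_*^2$ and $|\alpha(\Delta_kg)|\leq C\|g\|_*$. Solutions of \eqref{OS} thus satisfy
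\[
|\alpha'-\sigma a\alpha|\leq C(a|k-k_*|+1)\|g\|_*,\qquad\frac{\diff}{\diff t}\|g^\perp\|_*\leq C(a|k-k_*|+1)\|g\|_*.
\]
Choose $\rho$ and $t_0$ so that the right sides are at most $\frac\mu2a\|g\|_*$. Then $\frac{\diff}{\diff t}\|g\|_*\leq(\sigma+\mu)a\|g\|_*$. In the cone $\|g^\perp\|_*\leq|\alpha|$ we have
\begin{equation}\label{Cone}
\gamma a|\alpha|\leq|\alpha|'\leq(\sigma+\mu)a|\alpha|,\qquad\frac{\diff}{\diff t}\|g^\perp\|_*\leq\mu a|\alpha|,
\end{equation}
so the cone is forward invariant.

Since $L_k+ik_1\sin y$ gains two derivatives, for $l\geq1$ we have
\begin{equation}\label{Higher}
\frac{\diff}{\diff t}\|\partial_y^lg\|_{L^2}\leq\rho a\|\partial_y^lg\|_{L^2}+C_la\|g\|_{H^{l-1}}.
\end{equation}
As $\rho<\gamma$, induction on $l$ proves (i).

Now solve \eqref{OS} with $g(-n)=\phi_+$, and divide the solution by $\alpha(t_0)$. The result is holomorphic in $k$ and stays in the cone. By \eqref{Cone}, \eqref{Higher} and induction,
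\[
\|g\|_{H^l}\leq C_l|\alpha|\leq C_l'e^{-\gamma a},
\]
uniformly in $n$. The theorems of Montel and Arzel\`a--Ascoli give a subsequential limit as $n\to\infty$. It obeys the same inequalities and has $\alpha(t_0)=1$. This proves (ii).

At $k=k_*$ we have $g^2=0$, so $\psi_*$ is two dimensional. Take $b=|\alpha|$. The lower bound in (iii) holds because $\alpha$ is the pairing of $\psi_{k_*}\cdot e_2$ with a fixed smooth function.
\end{proof}

\section{Slow modulation of the instability}

We first recall the theory of bounded mild solutions \cite{GIM}. These solve
\begin{equation}\label{Mild}
u=e^{t\Delta}u^0+\cQ(u,u),\qquad\cQ(u,v)=-\int_0^te^{(t-t')\Delta}\PP\nabla\cdot(u\otimes v)\diff t',
\end{equation}
and we write $u(t)=\cS_tu^0$. The kernel of $e^{t\Delta}\PP\nabla\cdot$ is bounded by $C(|x|+\sqrt t)^{-4}$. This gives local existence, uniqueness and the following stability property. If a bounded field satisfies \eqref{Mild} on $[0,T]$ up to a small error in $L^\infty$, then the true solution exists on $[0,T]$ and differs from it by at most a constant times the error. The constants depend only on $T$ and the supremum of the field. For positive times, smoothing upgrades $L^\infty$ closeness of solutions to closeness in every $C^l$. A solution that differs from $0$ or $U$ by a field in $H^l$ keeps this property while it is bounded, and the difference is in $H^\infty$ at later times.

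In what follows, all fields may depend on a parameter $p\in\T^d$, and all estimates and limits are uniform in $p$. The parameter is needed only for Theorem \ref{Blowup}(b).

A \emph{profile} is a field $F(X,\theta,p,t)$, where $X\in\Omega$ and $\theta\in(\R/10\pi\Z)^3$. Its average in $\theta$ is denoted by $\langle F\rangle$. Sobolev norms of profiles are taken in $(X,\theta,p)$, and $s\geq d+20$ is an integer. We regard $U$ and $\psi_*$ as functions of $\theta$. Put
\[
\nabla^\eps=\nabla_\theta+\eps\nabla_X,
\]
and define $\Delta^\eps$, $\PP^\eps$ and $\cN^\eps$ by using $\nabla^\eps$ in place of $\nabla$. The multiplier $\PP^\eps$ is an orthogonal projection, equal to the identity where the symbol of $\nabla^\eps$ vanishes. We take $\eps=0$ or $\eps^{-1}\in5\mathbb N$. An \emph{$\eps$-solution} is a profile with $\nabla^\eps\cdot F=0$ and $\cN^\eps(F)=0$. For $\eps>0$, it produces the Navier--Stokes solution
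\begin{equation}\label{Restrict}
\eps^{-1}F(x,x/\eps,p,t/\eps^2)
\end{equation}
on $\Omega$. For fixed $\eps$, this restriction maps $H^s$ continuously into $C(\T^d;H^8(\Omega))$. A $0$-solution is a Navier--Stokes solution in $\theta$ for each $(X,p)$.

\begin{lemma}\label{Energy}
There is an equivalent norm $\|\cdot\|$ on $H^s$ with the following property. If $F$ is an $\eps$-solution, $\nabla^\eps\cdot G=0$ and $Y=F-G\in H^s$, then
\begin{equation}\label{EnergyIneq}
\frac{\diff}{\diff t}\|Y\|\leq\left(\Gamma a+C\|G-U\|_{C^{s+1}}+C\|Y\|\right)\|Y\|+C\|\cN^\eps(G)\|_{H^s},
\end{equation}
with $C$ independent of $\eps$. The same holds for ordinary fields on $\R^3$, with $s=3$. In that case $\|G-U\|_{C^4}$ may be replaced by $\|G-\chi U\|_{C^4}+a\|\nabla\chi\|_{C^3}$, for any function $\chi(x)$ with $|\chi|\leq1$.
\end{lemma}

\begin{proof}
Let $\|Y\|^2=\sum_{|j|\leq s}\varsigma^{2j'}\|\partial^jY\|_{L^2}^2$, where $j'$ counts the derivatives in $\theta_2$ and $0<\varsigma<1$. Differentiate the equation for $Y$ and pair it with $\partial^jY$. The projection and the top order transport terms drop out, and the viscous term is nonpositive. The leading stretching term satisfies
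\[
\left|\int a\cos\theta_2\,\partial^jY_1\,\partial^jY_2\right|\leq\frac a2\|\partial^jY\|_{L^2}^2.
\]
In every other term involving $U$, at least one of the $\theta_2$ derivatives in $\partial^j$ falls on $U$. Since $U\cdot\nabla^\eps$ contains no $\theta_2$ derivative, these terms contribute at most $C_s\varsigma a\|Y\|^2$. Choose $\varsigma$ so that $\frac12+C_s\varsigma\leq\Gamma$. The terms involving $G-U$ and the cubic terms obey the usual commutator estimates. On $\R^3$ the argument is the same for $\chi U$, and terms in which $\chi$ is differentiated are bounded by $Ca\|\nabla\chi\|_{C^3}\|Y\|^2$.
\end{proof}

As for the Euler equation, this estimate and Fourier truncation give local existence of $\eps$-solutions, and continuation as long as $\|Y\|$ is bounded.

We will also solve from $t=-\infty$. Suppose $G-U=O(e^{-\gamma a})$ in $C^{s+1}$, and suppose the solutions with $F(-n)=G(-n)$ obey $\|F-G\|\leq Ce^{-2\gamma a}$ uniformly in $n$. The $L^2$ distance between two such solutions grows by a factor of at most $Ce^{a(t')/2}$ after time $t'$. Since $2\gamma>\frac12$, they form a Cauchy sequence. For the same reason, the limit is the only solution with $F-G=O(e^{-2\gamma a})$.

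\begin{proposition}\label{Cell}
For $z\in\R$ there are two dimensional, mean zero solutions $U_z(\theta,t)$, defined for all $t\in\R$ and smooth in $z$, with $U_0=U$ and
\[
r_z:=U_z-U-z\psi_*=O(e^{-2\gamma a})\quad(t\leq t_0),\qquad U_z=O(e^{-ct})\quad(t\geq t_0).
\]
These bounds hold for all derivatives in $(z,\theta)$, locally uniformly in $z$. The symmetric matrix
\[
\Sigma(z)=\int_{-\infty}^\infty\langle U_z\otimes U_z-U\otimes U\rangle\diff t
\]
is smooth in $z$, with $\Sigma(0)=0$ and $\Sigma(z)e_3=0$. Along some sequence $Z\to\infty$, we have $|\Sigma(Z)|\to\infty$ and $\Sigma(Z)/|\Sigma(Z)|\to D$, where $D$ has three distinct eigenvalues.
\end{proposition}

\begin{proof}
Apply Lemma \ref{Energy} with $\eps=0$, $X\in\T^3$ and $G=U+Z\sin X_1\,\psi_*$. It gives
\[
\frac{\diff}{\diff t}\|Y\|\leq(\Gamma a+CZb+C\|Y\|)\|Y\|+CZ^2b^2.
\]
The function $y=C_1Z^2b^2/a$ satisfies $y'\geq2\gamma ay$. If $C_1$ is large and then $c_1$ is small, $y$ is a supersolution on the half line where $t\leq t_0$ and $Zb\leq c_1a$. We may therefore solve from $-\infty$, and on this half line
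\begin{equation}\label{Remainder}
\|Y\|\leq C_1Z^2b^2/a.
\end{equation}
The constants depend on $s$ but not on $Z$. By uniqueness at each fixed $X$, the solution depends only on $z=Z\sin X_1$. Since $s$ and $Z$ are arbitrary, this defines $U_z$ near $t=-\infty$, with the stated bounds. Like $G$, it is two dimensional, has mean zero, and has periods $10\pi/3$ in $\theta_1$ and $2\pi$ in $\theta_2$. The two dimensional theory continues it for all time, with smooth dependence on $z$ and exponential decay.

Next we show that $\Sigma_{22}(Z)=\int\langle(U_Z\cdot e_2)^2\rangle\diff t\to\infty$. Fix a small $c_2\leq c_1$. For large $Z$, define $t_Z<t_0$ by $Zb(t_Z)=c_2a(t_Z)$. Then $t_Z\to-\infty$. By \eqref{Remainder} and Proposition \ref{Instability}(iii), $\|U_Z\cdot e_2\|_{L^2}\geq cZb$ for $t\leq t_Z$. On the interval of length $1/a(t_Z)$ ending at $t_Z$, the upper bound on $b'$ gives $b\geq cb(t_Z)$. Hence $\Sigma_{22}(Z)\geq ca(t_Z)\to\infty$.

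Finally, let
\[
q(t)=\sum_\xi(|\xi|^2-1)|\hat U_z(\xi)|^2,\qquad e(t)=\langle|U_z|^2-|U|^2\rangle.
\]
The energy and enstrophy identities give
\[
e'=-2e-2q,\qquad q'=-2q-2\sum_\xi(|\xi|^2-1)^2|\hat U_z(\xi)|^2.
\]
Both functions vanish at $t=\pm\infty$. Thus $q\leq0$ and $\tr\Sigma=\int e=-\int q$. The only frequencies in $\frac35\Z\times\Z$ with $0<|\xi|<1$ are $\pm(\frac35,0)$, and the velocity at these frequencies is parallel to $e_2$. Therefore $-q\leq\frac{16}{25}\langle(U_z\cdot e_2)^2\rangle$, and
\[
0\leq\Sigma_{11}+\Sigma_{22}\leq\tfrac{16}{25}\Sigma_{22}.
\]
Any limit point $D$ of $\Sigma(Z)/|\Sigma(Z)|$ satisfies the same inequalities. Either $D_{11}<0<D_{22}$, or $D_{11}=D_{22}=0$ and $D_{12}\neq0$. In both cases the horizontal block of $D$ has negative determinant. So $D$ has a negative, a zero and a positive eigenvalue.
\end{proof}

The next lemma identifies the velocity that remains after an oscillation has dissipated. For a profile with $\langle g\rangle=0$ and $\nabla_\theta\cdot g=0$, let
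\[
J^\eps g=\nabla^\eps\times\nabla_\theta\times(-\Delta_\theta)^{-1}g.
\]
Then $\nabla^\eps\cdot J^\eps g=0$, $\langle J^\eps g\rangle=0$ and $J^\eps g=g+O(\eps)$.

\begin{lemma}\label{Layer}
Let $B=0$ or $B=U$. Let $G$ be a $0$-solution on $[t_1,\infty)$ such that $\langle G\rangle=0$ and $G-B$ decays exponentially in every $H^l$. Suppose $\nabla^\eps\cdot F^\eps(t_1)=0$ and
\[
F^\eps(t_1)=G(t_1)+O(\eps)\ \text{ in }H^s,\qquad\eps^{-1}\langle F^\eps(t_1)\rangle\to v_1\ \text{ in }L^\infty.
\]
Then for small $\eps$ the $\eps$-solution with these data exists up to $t_\eps=\eps^{-1/2}$, and
\[
\eps^{-1}F^\eps(t_\eps)\to v_1-\PP\nabla_X\cdot\int_{t_1}^\infty\langle G\otimes G-B\otimes B\rangle\diff t\quad\text{in }L^\infty.
\]
\end{lemma}

\begin{proof}
Let $G^\eps=B+J^\eps(G-B)$, and let $P$ be the pressure of $G$, normalized by $\langle P\rangle=0$. Then
\[
\cN^\eps(G^\eps)=\PP^\eps\left[\partial_tG^\eps-\Delta^\eps G^\eps+G^\eps\cdot\nabla^\eps G^\eps+\nabla^\eps P\right].
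\]
The bracket is a polynomial in $\eps$ that vanishes at $\eps=0$, so it is $O(\eps e^{-ct})$ in $H^s$. By \eqref{EnergyIneq}, $Y=F^\eps-G^\eps$ is $O(\eps)$ in $H^s$ on $[t_1,t_\eps]$.

It follows that $\partial_tY-\Delta_\theta Y=O(\eps e^{-ct}+\eps^2)$ in $H^{s-2}$. The spectral gap of $\Delta_\theta$ then gives $Y-\langle Y\rangle=O(\eps^2)$ at time $t_\eps$. Also $G^\eps(t_\eps)=o(\eps)$ in $L^\infty$. The average $\langle Y\rangle=\langle F^\eps\rangle$ satisfies
\begin{equation}\label{Mean}
\partial_t\langle F^\eps\rangle=\eps^2\Delta_X\langle F^\eps\rangle-\eps\PP\nabla_X\cdot\langle F^\eps\otimes F^\eps-B\otimes B\rangle.
\end{equation}
Since $F^\eps\otimes F^\eps-G\otimes G=O(\eps e^{-ct}+\eps^2)$ in $H^s$, dividing by $\eps$ and integrating proves the lemma.
\end{proof}

Call a real function $z(X,p)$ \emph{admissible} if its Fourier transform $\hat z(\kappa,p)$ in $X$ is smooth and compactly supported. On the torus this means a trigonometric polynomial with coefficients smooth in $p$, and the integral below is a sum. For small $\eps$ and $t\leq t_0$, define
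\begin{equation}\label{Seed}
w^\eps=\re\left(e^{ik_*\cdot\theta}\int\hat z(\kappa,p)e^{i\kappa\cdot X}\psi_{k_*+\eps\kappa}(\theta_2,t)\diff\kappa\right),
\end{equation}
where $z=\int\hat ze^{i\kappa\cdot X}\diff\kappa$. This profile solves the linearization of $\cN^\eps$ at $U$ exactly. By Cauchy's estimates, $w^\eps=z\psi_*+O(\eps e^{-\gamma a})$ in every $H^l$.

\begin{proposition}\label{Modulation}
Let $z$ be admissible. For small $\eps$ there is an $\eps$-solution $F^\eps$ on $(-\infty,t_\eps]$ such that $F^\eps=U+w^\eps+O(e^{-2\gamma a})$ in $H^s$ for $t\leq t_0$, and
\[
\eps^{-1}F^\eps(t_\eps)\to v_z:=-\PP\nabla\cdot\Sigma(z)\quad\text{in }L^\infty.
\]
\end{proposition}

\begin{proof}
Let $G=U_{z(X,p)}$. For $t\leq t_0$, let $r=r_{z(X,p)}$ and $G^\eps=U+w^\eps+J^\eps r$. The linear part of this ansatz is exact. The remainder satisfies
\[
\partial_tr-\Delta_\theta r+U\cdot\nabla_\theta r+r\cdot\nabla_\theta U+(z\psi_*+r)\cdot\nabla_\theta(z\psi_*+r)+\nabla_\theta P=0,
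\]
where $P$ and each term are $O(ae^{-2\gamma a})$ in every $H^l$. Replacing $r$, $z\psi_*$ and $\nabla_\theta$ by $J^\eps r$, $w^\eps$ and $\nabla^\eps$, we find that $\cN^\eps(G^\eps)=O(\eps ae^{-2\gamma a})$ in $H^s$. Moreover,
\[
\int_{-\infty}^te^{\Gamma(a(t')-a(t))}a(t')e^{-2\gamma a(t')}\diff t'=\frac{e^{-2\gamma a(t)}}{2\gamma-\Gamma}.
\]
For small $\eps$, Lemma \ref{Energy} therefore lets us solve from $-\infty$ to $t_0$, with $F^\eps-G^\eps=O(\eps e^{-2\gamma a})$.

In particular $F^\eps-G=O(\eps e^{-\gamma a})$. Integrating \eqref{Mean} from $-\infty$ gives
\[
\eps^{-1}\langle F^\eps(t_0)\rangle\to-\PP\nabla_X\cdot\int_{-\infty}^{t_0}\langle G\otimes G-U\otimes U\rangle\diff t.
\]
Now apply Lemma \ref{Layer} with $t_1=t_0$ and $B=U$.
\end{proof}

\section{Reaching an arbitrary flow}

Consider the families $\cS_tv_z$, where $z$ is admissible, $t\geq0$, and the solution exists up to time $t$ for every $p$. Let $\cA$ be their closure in $C(\T^d;L^\infty)$. By stability, $\cA$ is invariant under $\cS_t$ wherever the latter is defined. By approximation, $v_z\in\cA$ for every real $z\in H^\infty(\Omega\times\T^d)$.

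\begin{proposition}\label{Dense}
Every smooth family $v:\T^d\to H^\infty_{df}$ belongs to $\cA$.
\end{proposition}

\begin{proof}
On $\R^3$, let $\chi_\ell(x)=\chi(x/\ell)$, where $\chi\in C_c^\infty$ equals $1$ near the origin. On $\T^3$, let $\chi_\ell=1$. If $H$ is a smooth matrix valued function with $H(0)=0$, then scaling gives
\begin{equation}\label{Slow}
\|\PP\nabla\cdot H(\chi_\ell)\|_{L^\infty}=O(1/\ell).
\end{equation}

\emph{Step 1: $\PP(D\nabla\phi)\in\cA$ for all real $\phi\in C_c^\infty(\Omega\times\T^d)$.} We do not know that $\Sigma$ is monotone in any sense, so we alternate between two values of $z$ in thin horizontal layers. Let $\zeta$ be smooth, with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[\frac14,\infty)$. For $|\vartheta|<\frac18$, define a smooth $1$-periodic function by
\[
g(\tau,\vartheta)=Z\left(\zeta(\tau)-\zeta(\tau-\tfrac12-\vartheta)\right),\qquad0\leq\tau\leq1.
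\]
Changing $\vartheta$ changes only the lengths of the two plateaus. Hence
\begin{equation}\label{Plateau}
\int_0^1\Sigma(g(\tau,\vartheta))\diff\tau=\int_0^1\Sigma(g(\tau,0))\diff\tau+\vartheta\Sigma(Z).
\end{equation}
Take $Z$ large, $\vartheta=-\phi/|\Sigma(Z)|$, and $\ell$ so large that $\chi_\ell=1$ on the support of $\phi$. Put
\[
\tilde z(X,\theta)=\chi_\ell(X)\,g\left(\frac{\theta_3}{2\pi},\vartheta(X)\right),\qquad z^\eps(x)=\tilde z(x,x/\eps).
\]
Since $\Sigma e_3=0$, no fast derivative appears in $\nabla\cdot\Sigma(z^\eps)$. Thus $v_{z^\eps}\in\cA$ corresponds under \eqref{Restrict} to the profile $-\eps\PP^\eps\nabla_X\cdot\Sigma(\tilde z)=O(\eps)$. Lemma \ref{Layer} with $G=B=0$ shows that $-\PP\nabla\cdot\langle\Sigma(\tilde z)\rangle\in\cA$. Let $\ell\to\infty$, using \eqref{Slow} and \eqref{Plateau}, and then let $Z\to\infty$ along the sequence in Proposition \ref{Cell}. The limit is $\PP(D\nabla\phi)$.

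\emph{Step 2: adding a rank one stress.} Let $\cA'$ be the set of smooth families $v$ such that $v+\PP(D\nabla\phi)\in\cA$ for all $\phi$ as above. Then $0\in\cA'\subset\cA$. For $\xi\neq0$, let $n(\xi)$ be the projection of $D\xi$ onto $\xi^\perp$. We claim that
\begin{equation}\label{Add}
v\in\cA'\quad\Longrightarrow\quad v-\PP\nabla\cdot\left(h^2\,\frac{n(\xi)\otimes n(\xi)}{4|\xi|^2}\right)\in\cA'
\end{equation}
for all $\xi\in\Z^3\setminus\{0\}$ and real $h\in C_c^\infty(\Omega\times\T^d)$. Indeed, $\cA$ contains $v+\PP D\nabla\big(\phi+h\sin(\xi\cdot x/\eps)\big)$. The corresponding profile is
\[
\eps(v+\PP D\nabla\phi)+\PP^\eps D\nabla^\eps\big(h\sin(\xi\cdot\theta)\big)=h\,n(\xi)\cos(\xi\cdot\theta)+O(\eps),
\]
because the projections onto $(\xi+\eps\kappa)^\perp$ and $\xi^\perp$ differ by at most $C\eps|\kappa|$. Its average is $\eps(v+\PP D\nabla\phi)$. Lemma \ref{Layer}, with $B=0$ and $G=e^{-|\xi|^2t}h\,n(\xi)\cos(\xi\cdot\theta)$, proves \eqref{Add}.

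\emph{Step 3: decomposing the target.} Let $\mathbf d_i$ be orthonormal eigenvectors of $D$, with eigenvalues $d_i$. For $i<j$,
\[
n(\mathbf d_i\pm\mathbf d_j)=\tfrac12(d_i-d_j)(\mathbf d_i\mp\mathbf d_j).
\]
The eigenvalues are distinct, so the six resulting tensors $n\otimes n$ form a basis of the symmetric matrices. By continuity and homogeneity, the same holds for six suitable integer vectors $\xi_1,\dots,\xi_6$.

Given a symmetric $H\in C_c^\infty(\Omega\times\T^d)$, write $H=\sum_jH_j\,n(\xi_j)\otimes n(\xi_j)/(4|\xi_j|^2)$. Apply \eqref{Add} six times, with $h_j=\chi_\ell\sqrt{C+H_j}$ and $C$ large, and let $\ell\to\infty$. By \eqref{Slow}, $-\PP\nabla\cdot H\in\cA$.

Finally, $v=-\nabla\cdot H$ for $H=(-\Delta)^{-1}(\nabla v+\nabla v^{tr})$. This finishes the proof on the torus. On $\R^3$, first remove a small neighborhood of the origin from the Fourier support of $v$, and then approximate $H$ in a high Sobolev norm by compactly supported tensors.
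\end{proof}

It is convenient to record the outcome in the fast variables, in which the shear flow is $U$.

\begin{proposition}\label{Reach}
Let $v:\T^d\to H^\infty_{df}(\Omega)$ be smooth and let $\eta>0$. There are an admissible $z$, numbers $\eps,T>0$, and a continuous family of solutions $u$ on $\eps^{-1}\Omega\times(-\infty,T]$ with $u-U\in H^\infty$, such that
\begin{equation}\label{Final}
\|\eps^{-1}u(\cdot/\eps,T)-v\|_{L^\infty}+2\eps^{-1}e^{-T}<\eta
\end{equation}
and, for $t\leq t_0$,
\begin{equation}\label{Expansion}
u=U+w+r,\qquad w(x,t)=w^\eps(\eps x,x,t),\qquad\|r\|_{H^8}\leq Ce^{-2\gamma a}.
\end{equation}
We may assume that $\eps|\kappa|<\rho/2$ on the support of $\hat z$.
\end{proposition}

\begin{proof}
By Proposition \ref{Dense}, there are $z$ and $\tau$ with $\|\cS_\tau v_z-v\|_{L^\infty}<\eta/2$. Take $F^\eps$ from Proposition \ref{Modulation} and set $u(x,t)=F^\eps(\eps x,x,t)$. For small $\eps$, stability continues $u$ up to $T=t_\eps+\tau/\eps^2$ and gives \eqref{Final}.
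\end{proof}

For large $A$, let $t_A=-\log A$, so that $a(t_A)=A$.

\begin{proof}[Proof of Theorem \ref{Main} on the torus, for families]
Take
\[
u^0=\eps^{-1}u(\cdot/\eps,t_A)=\eps^{-1}A\sin(x_2/\eps)e_1+O(e^{-\gamma A})\quad\text{in }H^1.
\]
The first term has no horizontal vorticity, and $\eps$ does not depend on $A$. Thus $u^0\in\cI(CA,Ce^{-\gamma A})$. Choose $A=M/C$ and use \eqref{Final}.
\end{proof}

\section{Localization in the whole space}

On $\R^3$ the shear flow has infinite energy and must be cut off. We cut at distance $R$ horizontally and $L\geq R$ vertically. Fix an even $\hat\chi\geq0$ in $C_c^\infty(B_1)$ with $\chi(0)=1$, so that $|\chi|\leq1$. Set
\[
\chi_{R,L}(x)=\chi\left(\frac{x_1}R,\frac{x_2}R,\frac{x_3}L\right),\qquad V^0=A(-\partial_2,\partial_1,0)(\chi_{R,L}\cos x_2).
\]
This field has no third component, and its frequencies are of order one. Hence
\begin{equation}\label{Size}
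V^0\in\cI\left(CARL^{1/2},\ CARL^{-1/2}\right).
\end{equation}
To approach the exponent $1$ in Theorem \ref{Main}, $R$ must be a very small power of $L$. The cutoff errors are then too large to withstand amplification by $e^{\Gamma A}$, so we will correct them to high order.

Throughout this section, $u$, $\eps$ and $T$ are fixed as in Proposition \ref{Reach}. Constants may depend on them, but not on $A$, $R$ or $L$.

\begin{lemma}\label{Base}
Fix $n\geq1$, and let $A$ and $R$ be large. There is a divergence free field $V$ on $[t_A,T]$ with $V(t_A)=V^0$, whose Fourier support lies within $n/R$ of $\Z e_2$, such that for every $l$
\[
\|V-\chi_{R,L}U\|_{C^l}\leq C_lA^CR^{-1/2},\qquad
\|\cN(V)\|_{L^\infty}+\frac{\|\cN(V)\|_{H^3}}{RL^{1/2}}\leq A^CR^{-n/2}.
\]
\end{lemma}

\begin{proof}
Let $V=V_1+\dots+V_n$, where
\[
V_1=e^{(t-t_A)\Delta}V^0,\qquad V_j=-\sum_{i=1}^{j-1}\int_{t_A}^te^{(t-t')\Delta}\PP(V_i\cdot\nabla V_{j-i})\diff t'.
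\]
The Fourier support of $V_j$ lies within $j/R$ of $\{-j,\dots,j\}e_2$. For $q=1,2$, put
\[
|g|_q=\|\hat g\|_{L^q}+R^{1/2}\|\hat g\cdot e_2\|_{L^q}.
\]
For divergence free $g$ and $h$ with supports of this kind, we claim that
\begin{equation}\label{Null}
|\PP(g\cdot\nabla h)|_q\leq CR^{-1/2}|g|_1|h|_q.
\end{equation}
For the first term in the norm, this holds because $\partial_1$ and $\partial_3$ have symbols of size $O(1/R)$. For the second term there are two cases. Near a nonzero multiple of $e_2$, the divergence free condition makes the second component smaller than the whole vector by a factor $O(1/R)$. Near the origin, the same factor comes from writing $g\cdot\nabla h$ as a divergence. This proves \eqref{Null}.

We have $|V_1|_1\leq CA$ and $|V_1|_2\leq CARL^{1/2}$. By induction, $|V_j|_1\leq A^CR^{-(j-1)/2}$, and $|V_j|_2$ obeys the same bound multiplied by $RL^{1/2}$. Since $|\xi|^2=1+O(1/R)$ on the support of $\hat V_1$, we also have $V_1=\chi_{R,L}U+O(A^C/R)$ in the Wiener norm. Finally, $\cN(V)$ is the sum of $\PP(V_i\cdot\nabla V_j)$ over $i,j\leq n$ with $i+j>n$. All frequencies are bounded, so the estimates follow.
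\end{proof}

\begin{proposition}\label{Cutoff}
Let $\tilde u$ be the solution with $\tilde u(t_A)=V^0+(u-U)(t_A)$. Consider either of the following limits:
\begin{enumerate}
\item[(i)] $A$ is fixed and $R\to\infty$, with $L\geq R$ arbitrary;
\item[(ii)] $A\to\infty$, with $R=e^{8\mu A}$ and $L=e^{A/2}$.
\end{enumerate}
Then eventually $\tilde u$ is smooth on $[t_A,T]$, and $\|\eps^{-1}\tilde u(\cdot/\eps,T)-v\|_{L^\infty}<\eta$.
\end{proposition}

\begin{proof}
By \eqref{Final} and Lemma \ref{Base}, it suffices to show that $\tilde u-(V+u-U)\to0$ in $L^\infty$ at time $T$. We have
\begin{equation}\label{Easy}
\cN(V+u-U)=\cN(V)+\cB(V-U,u-U).
\end{equation}
On a fixed time interval, $V-U$ and its derivatives are bounded and tend to zero locally uniformly. The last term of \eqref{Easy} therefore tends to zero in $H^3$. Case (i) now follows from stability in $L^\infty$.

In case (ii) we must also correct the linear wave $w$ on $[t_A,t_0]$. Let $\mathcal O$ be the $\rho$-neighborhood of $\pm k_*+\Z e_2$, and let $\|g\|_{(l)}=\|(1+|x|^2)^{l/2}g\|_{H^l}$. A real field with Fourier support in $\mathcal O$ is the real part of a superposition of the waves in section 3, and weights in $x$ correspond to derivatives in $k$. By \eqref{Seed} and Cauchy's estimates,
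\[
\|w\|_{(l)}\leq C_le^{-\gamma a}\leq C_le^{2\mu A}e^{-(\sigma+\mu)a}.
\]
Differentiating \eqref{OS} in $k$ produces sources of size $Ca$ that lose at most one derivative, and $\int_{t_A}^{t_0}a\leq A$. So Proposition \ref{Instability}(i) and Duhamel's formula show that solutions of \eqref{Linear} with Fourier support in $\mathcal O$ satisfy
\begin{equation}\label{Weighted}
\|g(t)\|_{(l)}\leq A^{C_l}e^{(\sigma+\mu)(a(t')-a(t))}\|g(t')\|_{(l')},
\end{equation}
where $l'$ depends only on $l$.

Let $w_0=w$, and for $1\leq j\leq n$ solve
\[
\partial_tw_j-\Delta w_j+\cB(U,w_j)=-\cB(V-U,w_{j-1}),\qquad w_j(t_A)=0.
\]
Modulo $\Z e_2$, each step enlarges the Fourier support by at most $n/R$. All supports therefore stay in $\mathcal O$, where the symbol of $\PP$ is smooth. The field $V-U$ and its derivatives are bounded by $A^CR^{-1/2}(1+|x|)$. By \eqref{Weighted} and induction,
\begin{equation}\label{Correctors}
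\|w_j\|_{(l)}\leq A^{C}R^{-j/2}e^{2\mu A}e^{-(\sigma+\mu)a}.
\end{equation}
In particular, $w'=w_1+\dots+w_n$ is $o(1)e^{-\gamma a}$ in $H^8$.

Set $G=V+w+w'+r$, with $r$ as in \eqref{Expansion}. Then
\[
\cN(G)=\cN(V)+\cB(V-U,w_n)+\cB(V-U,r)+\cB\left(w',w+r+\tfrac12w'\right).
\]
Choose $n$, depending on $\mu$, so that Lemma \ref{Base} and \eqref{Correctors} bound the first two terms by $e^{-2A}$ in $H^3$. The third term is at most $Cae^{-2\gamma a}$, and it tends to zero at each fixed time. The fourth is $o(1)e^{-2\gamma a}$. By \eqref{Constants} and dominated convergence,
\[
\int_{t_A}^{t_0}e^{\Gamma a}\|\cN(G)\|_{H^3}\diff t\to0.
\]
The integral of $\|G-\chi_{R,L}U\|_{C^4}+a\|\nabla\chi_{R,L}\|_{C^3}$ over $[t_A,t_0]$ is bounded, and $G(t_A)=\tilde u(t_A)$. Lemma \ref{Energy} and a continuity argument give $\|\tilde u-G\|_{H^3}=o(1)e^{-\Gamma a}$ on this interval.

Thus $\tilde u-(V+u-U)\to0$ in $H^3$ at time $t_0$. On the fixed interval $[t_0,T]$ we conclude by \eqref{Easy}, as in case (i).
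\end{proof}

\begin{proof}[Proof of Theorem \ref{Main} on the whole space, for families]
Use Proposition \ref{Cutoff}(ii) and take $u^0=\eps^{-1}\tilde u(\cdot/\eps,t_A)$. Since $\gamma>\frac14$,
\[
\|(u-U)(t_A)\|_{H^1}\leq Ce^{-\gamma A}\leq CL^{-1/2}.
\]
By \eqref{Size} and scale invariance,
\[
u^0\in\cI\left(CAe^{(1+32\mu)A/4},\ CAe^{-(1-32\mu)A/4}\right).
\]
Choose $A$ so that the first entry equals $M$. By our choice of $\mu$, the second entry is at most $M^{-\beta}$ for large $M$.
\end{proof}

\section{Blowup above the threshold}

We begin with the forced equation. The result we need is due to OpenAI \cite{OpenAI}, and we quote it from \cite[Corollary 1.3]{LR}.

\begin{theorem}\label{Forced}
There are $f^b\in C_c^\infty(\R^3\times(0,\infty))$ and a smooth solution $u^b$ of \eqref{NS} on $\R^3\times[0,1)$ with force $f^b$, such that the velocity and the pressure are supported in a fixed compact set and $\|u^b(t)\|_{L^\infty}\to\infty$ as $t\to1$.
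\end{theorem}

\begin{proof}[Proof of Theorem \ref{Blowup}(a)]
We first describe how to switch between two smooth solutions $u^1$ and $u^2$, with forces $0$ and $f^2$, just after a time $t_1$. Let $y=u^2-u^1$, and let $\varphi(t)$ increase from $0$ to $1$ on a short interval after $t_1$. Then $u^1+\varphi y$ is a solution with force
\[
\varphi f^2+\varphi'y-\varphi(1-\varphi)\,y\cdot\nabla y.
\]
As the interval shrinks, the norm of this force is at most $\|f^2\|_{\mathcal F}+\|y(t_1)\|_{\dot H^{1/2}}+o(1)$.

Rescale the solution in Theorem \ref{Forced} so that it is supported in the unit ball. It can then also be regarded as a solution on the torus. Shift time so that it blows up at $t=\tau$, where $\tau$ is so small that $\int_0^\tau\|f^b\|_{\dot H^{1/2}}<\eta/4$. Let $v=u^b(0)$.

Consider a state $v+e^0\in H^\infty_{df}$ with $\|e^0\|_{C^6}\leq\eta'$. If $\eta'$ is small, then $e=\cS_te^0$ exists on $[0,\tau]$, with $\|e\|_{C^6}+\|\partial_te\|_{C^3}\leq C\eta'$. The field $\Psi(x)=\int_0^1e(sx)\times sx\diff s$ satisfies $\nabla\times\Psi=e$. Let $\zeta\in C_c^\infty(B_2)$ equal $1$ near the closed unit ball. Then
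\[
u^b+\big(e-\nabla\times(\zeta\Psi)\big)
\]
is a sum of two fields with disjoint supports. It solves \eqref{NS} with force $f^b+O(\eta')$ in $H^1$. This force is smooth up to time $\tau$, where the solution blows up, and it can be extended beyond $\tau$ at arbitrarily small cost. At $t=0$ the solution differs from $v+e^0$ by $O(\eta')$ in $H^1$.

For small $\eta'$, a switch therefore drives $v+e^0$ to blowup with a force of norm less than $\eta/2$. The same is true of every state in $H^\infty_{df}$ that is close enough to $v$ in $L^\infty$, since a short unforced evolution brings it close to $v$ in $C^6$.

Apply Proposition \ref{Reach} to this $v$, with the accuracy just found. Fix $A$ so large that $\|(u-U)(t_A)\|_{\dot H^{1/2}}<\eta/4$. On the torus, start from $U(t_A)$ and switch to $u$. On $\R^3$, fix $R$ by Proposition \ref{Cutoff}(i), start from $V^0$, and switch to $\tilde u$. After rescaling, both solutions reach the above neighborhood of $v$, and blow up with a total force of norm less than $\eta$. On $\R^3$ the length $L\geq R$ is still free, and \eqref{Size} gives $V^0\in\cI(M,CA^2R^2/M)$ for a suitable $L$ whenever $M$ is large.
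\end{proof}

For the unforced equation, we show that a discretely self-similar singularity cannot be removed from a suitable family of data by a small perturbation.

\begin{proposition}\label{Robust}
Suppose $W$ is as in Definition \ref{DSS}. There are a closed ball $\overline{\mathbb B}\subset\R^d$, an affine map $v:\overline{\mathbb B}\to H^\infty_{df}(\Omega)$ and $\eta>0$ with the following property. If $\tilde v:\overline{\mathbb B}\to H^\infty_{df}(\Omega)$ is continuous in $L^\infty$ and $\sup_p\|\tilde v(p)-v(p)\|_{L^\infty}<\eta$, then some $\tilde v(p)$ has $T_{max}<+\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1: linearization.} Let $\tau=1-\lambda^{-2}$, $W_*=W(\cdot,-1)$ and $\overline W(t)=W(t-1)$. Define
\[
(\mathcal Dg)(x)=\lambda^{-1}Qg(Q^{tr}x/\lambda).
\]
Then $W_*\neq0$ and $\mathcal D\cS_\tau W_*=W_*$. For $h\in L^\infty(\R^3;\R^3)$, solve
\[
y_h=e^{t\Delta}h+q_h,\qquad q_h=\cQ(\overline W,y_h)+\cQ(y_h,\overline W),
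\]
and put $\cL h=\mathcal Dy_h(\tau)$. When $\|h\|_{L^\infty}\leq1$, the fields $q_h(\tau)$ are divergence free, uniformly H\"older continuous, and bounded by $C/(1+|x|)$. Thus $\cL$ is the sum of an operator of norm at most $\lambda^{-1}$ and a compact operator. The range of the compact part lies in the space $C_{0,df}$ of continuous divergence free fields vanishing at infinity.

Choose $\varkappa\in(\lambda^{-1},1)$ so that $\cL$ has no spectrum of modulus $\varkappa$. Write $h=h^u+h^s$ for the spectral splitting, where $h^u$ lies in the finite dimensional space $\mathcal X^u$ associated with the spectrum outside this circle. For $h\in\mathcal X^u$, the distance from $h$ to $C_{0,df}$ is at most $\lambda^{-n}\|\cL^{-n}h\|_{L^\infty}$, which tends to zero. Hence $\mathcal X^u\subset C_{0,df}$.

We use the equivalent norm $\|h\|=\max(\|h^u\|_{L^\infty},\|h^s\|_{L^\infty})$. Replacing $(\lambda,Q,\varkappa)$ by a power replaces $\cL$ by the same power and does not change this norm. We may therefore assume that $\lambda\varkappa$ is as large as we wish, and that
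\begin{equation}\label{Hyperbolic}
\|\cL h^s\|\leq\tfrac14\varkappa\|h^s\|,\qquad\|\cL h^u\|\geq4\varkappa\|h^u\|.
\end{equation}

\emph{Step 2: one renormalization step.} For a datum $g_0$, let $g_{n+1}=\mathcal D\cS_\tau g_n$. On $\R^3$, put $\mathcal C_n=\R^3$ and $\ell_n=\infty$. In the periodic case, rescale the torus to have side $2\pi\ell$, with $\ell$ large, and put $\ell_n=\lambda^n\ell$. Then $g_n$ is periodic, with fundamental cube $\mathcal C_n=\ell_nQ^n[-\pi,\pi)^3$. Let $h_n=1_{\mathcal C_n}(g_n-W_*)$. We claim that if $h_n$ is small and $\ell$ is large, then $g_{n+1}$ is defined and
\begin{equation}\label{Step}
\|h_{n+1}-\cL h_n\|_{L^\infty}\leq2\lambda^{-1}\|h_n\|_{L^\infty}+C\left(\|h_n\|^2+\ell_n^{-1}\right).
\end{equation}
On $\R^3$ this follows directly from stability.

In the periodic case, write $h=h_n$, and let $\overline W^{per}$ and $h^{per}$ be the periodic extensions from $\mathcal C_n$. Both $\overline W$ and $\overline W^{per}$ are $O(\ell_n^{-1})$ on $\frac32\mathcal C_n\setminus\frac12\mathcal C_n$. The kernels in \eqref{Mild} have mass $O(\ell_n^{-1})$ at distances greater than $c\ell_n$. It follows that $\overline W^{per}$ satisfies \eqref{Mild} up to $O(\ell_n^{-1})$. By stability, $\cS_tg_n=\overline W^{per}+y$ with $y=O(\|h\|+\ell_n^{-1})$, and
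\[
y=e^{t\Delta}h^{per}+q,\qquad q=\cQ(\overline W^{per},y)+\cQ(y,\overline W^{per})+O(\|h\|^2+\ell_n^{-1}).
\]
When $q$ and $q_h$ are evaluated on $\mathcal C_n$, their coefficients $\overline W^{per}$ and $\overline W$ can both be replaced by $1_{\mathcal C_n/2}\overline W$, at a cost of $O(\ell_n^{-1})$. On $\frac12\mathcal C_n$ we have $e^{t\Delta}h^{per}=e^{t\Delta}h+O(\ell_n^{-1})$. Hence $m(t)=\sup_{\mathcal C_n}|q-q_h|$ satisfies
\[
m(t)\leq C\int_0^t(t-t')^{-1/2}m(t')\diff t'+C(\|h\|^2+\ell_n^{-1}),
\]
and so $m\leq C(\|h\|^2+\ell_n^{-1})$. Outside $\mathcal C_n$ we have $q_h=O(\ell_n^{-1})$. Finally,
\[
h_{n+1}-\cL h=\mathcal D\big(1_{\mathcal C_n}y(\tau)-y_h(\tau)\big),
\]
and the two heat terms contribute at most $2\lambda^{-1}\|h\|_{L^\infty}$. This proves \eqref{Step}.

Let $\varrho_n=\varrho_0\varkappa^n$. We choose $\lambda\varkappa$ large, then $\varrho_0$ small, then $\ell$ large. By \eqref{Hyperbolic} and \eqref{Step}, the bound $\|h_n\|\leq\varrho_n$ implies
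\begin{equation}\label{Trap}
\|h_{n+1}-\cL h_n\|\leq\tfrac14\varrho_{n+1},\qquad\|h_{n+1}^s\|\leq\tfrac12\varrho_{n+1}.
\end{equation}
If in addition $\|h_n^u\|=\varrho_n$, then $\|h_{n+1}^u\|>\varrho_{n+1}$.

\emph{Step 3: a degree argument.} Every element of $C_{0,df}$ is a uniform limit of smooth, compactly supported, divergence free fields. To see this, mollify it and cut off the vector potential used in the preceding proof, which is $o(|x|)$. Let $\mathbb B$ be the ball of radius $2\varrho_0$ in $\mathcal X^u$. Approximating $W_*$ and a basis of $\mathcal X^u$ gives an affine family $v(p)$ close to $W_*+p$. In the periodic case, enlarge $\ell$ and periodize this family. If the approximation is good and $\eta$ is small, then $g_0=\tilde v(p)$ satisfies $\|h_0(p)-p\|\leq\varrho_0/4$.

If $\mathcal X^u=\{0\}$, then \eqref{Trap} gives $\|h_n\|\leq\varrho_n$ for all $n$. Otherwise, define the nested open sets
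\[
O_n=\{p\in\mathbb B:\|h_j(p)\|<\varrho_j\text{ for all }j\leq n\}.
\]
Then $\overline{O_0}\subset\mathbb B$ and $\deg(h_0^u,O_0,0)=1$. The map $h_{n+1}$ is continuous on $\overline{O_n}$. By \eqref{Trap} and the sentence following it, $\|h_n^u\|=\varrho_n$ on $\partial O_n$. The linear homotopy from $h_{n+1}^u$ to $\cL h_n^u$ therefore has no zero on $\partial O_n$. All zeros of $h^u_{n+1}$ in $O_n$ lie in $O_{n+1}$, so
\[
\deg(h_{n+1}^u,O_{n+1},0)=\pm\deg(h_n^u,O_n,0)\neq0.
\]
Thus every $O_n$ is nonempty, and some $p$ lies in all the sets $\overline{O_n}$.

For this datum $h_n\to0$. Its solution exists on $[0,1)$, and its supremum at time $1-\lambda^{-2n}$ is $\lambda^n\|g_n\|_{L^\infty}$, which tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Blowup}(b)]
Extend the family in Proposition \ref{Robust} to a smooth family on $\T^d$, after rescaling the parameter. For every large $M$, sections 5 and 6 give a continuous family of smooth data in $\cI(M,\delta(M))$ whose solutions, at a common time, are uniformly within $\eta$ of $v(p)$. By Proposition \ref{Robust}, one of these solutions blows up.
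\end{proof}

\section{Relationship to previous results}

On the torus, Iftimie \cite{Iftimie} proved global regularity for $u^0=v^0+w^0$, where $v^0$ is two dimensional and
\[
\|w^0\|_{\dot H^{1/2}}\leq c\exp\big(-C\|v^0\|_{L^2}^2\big).
\]
Gallagher \cite{Gallagher} proved a version with a force. Theorem \ref{Main} shows that if the right side is replaced by $\exp(-\|v^0\|_{L^2}^\beta)$ with $\beta<1$, then the solution can approach any flow, even when $v^0$ is a single mode. Under the hypothesis of Theorem \ref{Blowup}(b), it can blow up. Theorem \ref{Blowup}(a) shows without that hypothesis that the admissible size of the force must depend on $v^0$. We have not determined the optimal power when the condition involves only the energy of $v^0$. Nor do we know whether the factor $\sqrt{\log M}$ in Theorem \ref{Regularity}(b) is needed.

On the whole space, Chemin and Gallagher \cite{CG} proved global regularity for data that vary slowly enough in one direction. Liu and Zhang \cite{LZ}, and Liu, Paicu and Zhang \cite{LPZ}, gave quantitative conditions in terms of $\partial_3u^0$. Our data consist of the slowly varying field $V^0$ and a perturbation of size about $M^{-1}$ or less, so they limit how far results of this type can be extended. Miller observed that the data covered by his theorem on $\R^3$ form a bounded set in $\dot B^{-1}_{\infty,\infty}$. Theorem \ref{Regularity}(a) comes from sharpening that observation and using the Fourier space method of Lei and Lin \cite{LL}.

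The closest earlier construction known to us is due to Palasek \cite{Palasek}. He showed that data bounded in $BMO^{-1}$ can generate an approximation to any prescribed plane wave, and he suggested that more general targets should be attainable. The transfer from high to low frequencies by a Reynolds stress appears in the work of Bourgain and Pavlovi\'c \cite{BP}. It is combined with rank one decompositions in \cite{CP,Palasek}, and steps 2 and 3 of Proposition \ref{Dense} follow this idea. The way those steps are iterated resembles the saturation method of Agrachev and Sarychev \cite{AS}. Hou, Qin, Song and Zhang \cite{HQSZ} use the stress accumulated by an instability in their construction of nonunique Leray--Hopf solutions. In our setting the main difficulty is that the whole three dimensional part of the datum must be exponentially small.

Density of the states reached from unrestricted data is the subject of the Bardos--Tartar conjecture in two dimensions. Constantin, Foias, Kukavica and Majda \cite{CFKM} proved density in a weak norm, and Barnes, Liew and Titi \cite{BLT} recently proved the conjecture. Our monotone quantity $q$, the difference of enstrophy and energy, is of the kind used in \cite{CFKM}. Treating the fast and slow variables as independent is a device from nonlinear geometric optics \cite{JMR}. The use of high order approximate solutions to overcome a crude growth bound follows Grenier \cite{Grenier}. The passage from a discretely self-similar solution to blowup from smooth finite energy data is part of the announced work \cite{AB}. Proposition \ref{Robust} gives the version for families and periodic domains that we need, by the topological shooting method familiar from \cite{MZ}.

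\end{document}
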